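\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{df}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{H}}
\newcommand{\Clo}{\mathcal{C}\ell_{\mathrm{o}}}
\newcommand{\Cle}{\mathcal{C}\ell_{\mathrm{e}}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\col}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}}
\newcommand{\edge}[1]{\;\overset{#1}{\rule[0.55ex]{2em}{0.4pt}}\;}

\begin{document}

\title{The Clifford algebra of the Standard Model\\
and a short proof of the Morita property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
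\footnotetext{\textit{MSC-class 2020:} Primary: 58B34; Secondary: 46L87, 81T75.\\
\textit{Keywords:} finite spectral triple; Clifford algebra; Morita equivalence.}}

\begin{abstract}\noindent
D'Andrea and D\k{a}browski proved that, after a change of grading and the addition of two terms to the Dirac operator, the internal Hilbert space of the Standard Model is a Morita equivalence bimodule between the internal algebra and its Clifford algebra; with a third term, the grading can be left out of the Clifford algebra. We prove both results by multiplying matrix units along a path with eight vertices. The argument removes their assumption that lepton and quark couplings differ. We also determine exactly which Dirac operators have the graded property.
\end{abstract}

\section{Introduction}

Spinors on a spin$^c$ manifold implement a Morita equivalence between functions and sections of the Clifford bundle \cite{Ply86}. The same condition makes sense for a noncommutative spectral triple \cite{LRV12}. Under the name ``property (M)'', it was studied in \cite{DD16} for the finite spectral triple of the Standard Model with one generation.

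The Dirac operator of \cite{CCM07} does not have this property. The main result of \cite{DD16} is that two new terms, with coefficients $\Omega$ and $\Delta$, and a non-standard grading yield the property (M) with grading, though not the property (M) itself (Theorem~19 there; we use the numbering of the arXiv version). A third term, with coefficient $\Gamma$, yields the property (M) (Theorem~21). The resulting scalar fields were analysed in \cite{KL18}, and a related Hodge property in \cite{DDS18,DS19}.

The proof in \cite{DD16}, the only one we know of, has three stages. One computes the commutant of the algebra $A_F$, finds generators for the whole bimodule of $1$-forms, and solves the matrix equations expressing that an element of the commutant commutes with these generators. The last stage uses the assumption that $\Upsilon_\nu\neq\pm\Upsilon_u$ or $\Upsilon_e\neq\pm\Upsilon_d$.

We work inside the Clifford algebra instead. The Hilbert space consists of $8\times4$ matrices, and the algebra and the Dirac operator link the eight rows in a path. Only one link, the $\Omega$-term, is confined to the first column. Multiplying along the path, we obtain a maximal subalgebra of the algebra we are after, and either the grading or the $\Gamma$-term supplies the rest. We need neither the commutant of $A_F$ nor a description of all $1$-forms, there are no equations to solve, and the assumption on the couplings disappears.

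The tools are standard. Generating a matrix algebra from the matrix units of a connected graph is classical (see e.g.~\cite{Kos08}). Cutting the Dirac operator with projections to obtain $1$-forms appears in \cite{DD16} and \cite[\S3]{DDS18}, and our operators $X_i$ are, up to scalars, the generators of \cite{DD16}. Comparing the Clifford algebra with an explicit larger algebra is the strategy of \cite{DDS18} for the Hodge property.

We fix the data in \S\ref{sec:setup} and prove the theorem in \S\ref{sec:M}. In \S\ref{sec:nec}, which is not needed for that proof, we recover and sharpen the necessary conditions of \cite{DD16}. A short summary is in \S\ref{sec:end}.

\section{Mathematical set-up}\label{sec:setup}

Let $(A,H,D,J,\gamma)$ be a unital finite-dimensional real spectral triple, and $A^\circ:=JAJ^{-1}$. We write $\Clo$ for the complex $*$-algebra generated by $A$ and $[D,A]$, and $\Cle$ for the one generated by $\Clo$ and $\gamma$. In finite dimension, $H$ is a Morita equivalence bimodule between two unital complex $*$-algebras of operators precisely when one is the commutant of the other. The definition of \cite{DD16} thus reads as follows.

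\begin{df}
The \emph{property (M)} is the equality $\Clo=(A^\circ)'$. The \emph{property (M) with grading} is the equality $\Cle=(A^\circ)'$.
\end{df}

\subsection{The data $(A_F,H_F,J_F)$}

The Hilbert space is $H_F=M_{8\times4}(\C)$, with real structure
$$
J_F\col{v_1}{v_2}=\col{v_2^*}{v_1^*}\;,\qquad v_1,v_2\in M_4(\C).
$$
For $x\in M_8(\C)$ and diagonal $y\in M_4(\C)$, the operator $v\mapsto xvy$ is denoted $x\otimes y$. We write $e_{ij}$ for the matrix units of $M_8(\C)$ and $p_1,\ldots,p_4$ for the diagonal matrix units of $M_4(\C)$, and set $p:=p_1$ and $p^\perp:=1-p$. Let $M^+$ and $M^-$ be the upper-left and lower-right copies of $M_4(\C)$ in $M_8(\C)$.

The algebra $A_F=\C\oplus\Q\oplus M_3(\C)$ acts by $\diag(\lambda,\bar\lambda,q,\lambda,m)\otimes1$. Its complex span $A_\C$ consists of the operators
$$
\diag(\lambda,\mu,q,\lambda,m)\otimes1\;,\qquad
\lambda,\mu\in\C,\quad q\in M_2(\C),\quad m\in M_3(\C).
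$$
In particular it contains $e_{34}\otimes1$, $e_{67}\otimes1$, $e_{78}\otimes1$ and the projections
$$
T:=(e_{11}+e_{55})\otimes1\;,\qquad P_i:=e_{ii}\otimes1\quad(i\neq1,5).
$$

Conjugating by $J_F$, we see that the complex span of $A_F^\circ$ multiplies $v_1$ on the right by $\diag(\lambda,m)$ and $v_2$ on the right by $\diag(\lambda,\mu,q)$. Its four simple summands therefore act by right multiplication on four complementary blocks of $v$: the first column, the rest of $v_1$, the second column of $v_2$, and the last two columns of $v_2$. An operator commutes with them if and only if it preserves each block and acts there by a left multiplication. So, as in \cite[Lemma~8]{DD16}, the commutant $\MM:=(A_F^\circ)'$ consists of the operators
\begin{equation}\label{eq:M}
(a,b,c,d):=a\otimes p+b\otimes p^\perp+c\otimes p_2+d\otimes(p_3+p_4)\;,
\end{equation}
with $a\in M_8(\C)$, $b\in M^+$ and $c,d\in M^-$, multiplied componentwise. The condition $c=d$ defines a proper $*$-subalgebra
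$$
\BB:=\big(M_8(\C)\otimes p\big)\oplus\big((M^+\oplus M^-)\otimes p^\perp\big)\subsetneq\MM\;.
$$

\subsection{The grading and the Dirac operator}

Let $s:=\diag(1,1,-1,-1)$. The two gradings of \cite{DD16} are
$$
\gamma_F\col{v_1}{v_2}=\col{s\,v_1t}{-t\,v_2s}\;,
$$
with $t=1$ for the \emph{standard} one and $t=\diag(1,-1,-1,-1)$ for the \emph{non-standard} one. Identifying $M^\pm$ with $M_4(\C)$, we have
\begin{equation}\label{eq:gamma}
\gamma_F=\big(\diag(s,-t),\,\pm s,\,-t,\,t\big)\in\MM\smallsetminus\BB\;,
\end{equation}
with the plus sign in the standard case.

The Dirac operator is
\begin{equation}\label{eq:D}
D_F=D_0+J_FD_0J_F+D_R\;,\qquad D_0=\sum\nolimits_{i=1}^5(X_i+X_i^*)\;,
\end{equation}
where $D_R=(\Upsilon_Re_{51}+\bar\Upsilon_Re_{15})\otimes p$ and
\begin{gather*}
X_1=e_{31}\otimes(\Upsilon_\nu p+\Upsilon_up^\perp)\;,\qquad
X_2=e_{42}\otimes(\Upsilon_ep+\Upsilon_dp^\perp)\;,\\
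X_3=\Omega\,e_{52}\otimes p\;,\qquad
X_4=\Delta\,e_{56}\otimes1\;,\qquad
X_5=\Gamma\,e_{57}\otimes p_2\;.
\end{gather*}
All coefficients may be complex. The operators in Theorems 19 and 21 of \cite{DD16} have $\Gamma=0$ and $\Gamma\neq0$ respectively, and that of \cite{CCM07} has $\Omega=\Delta=\Gamma=0$.

By inspection, $\BB$ contains $A_\C$ and $X_1,\ldots,X_4$, while $X_5\in\MM$. Thus $D_0$ commutes with $A_F^\circ$, and so $J_FD_0J_F$ commutes with $A_F$. So does $D_R$, because elements of $A_F$ have the same entry in positions $1$ and $5$. Hence $[D_F,y]=[D_0,y]$ for all $y\in A_\C$, and
\begin{equation}\label{eq:upper}
\Clo\subset\Cle\subset\MM\;,\qquad\quad \Clo\subset\BB\quad\text{if }\Gamma=0.
\end{equation}

\section{The property (M)}\label{sec:M}

The following statement contains Theorems 19 and 21 of \cite{DD16}.

\begin{thm}\label{thm:main}
Let $\gamma_F$ be the non-standard grading and $D_F$ the operator \eqref{eq:D}, with $\Upsilon_\nu$, $\Upsilon_e$, $\Upsilon_u$, $\Upsilon_d$, $\Omega$, $\Delta$ all non-zero.
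\begin{itemize}\itemsep=0pt
\item[i)] If $\Gamma=0$, then $\Clo=\BB$. In particular the property (M) fails, $\gamma_F\notin\Clo$ and $\Clo\neq\Cle$.
\item[ii)] For every $\Gamma$, the property (M) with grading holds.
\item[iii)] If $\Gamma\neq0$, the property (M) holds.
\end{itemize}
\end{thm}

\noindent
All three parts come from one lemma.

\begin{lemma}\label{lemma:path}
Under the hypotheses of Theorem \ref{thm:main}, $\Clo$ contains $X_1,\ldots,X_5$ and $\BB$.
\end{lemma}

\begin{proof}
If $x,y\in A_\C$ and $xy=0$, then $xD_0y=x[D_F,y]\in\Clo$. This applies to
$$
X_1=P_3D_0T,\quad X_2=P_4D_0P_2,\quad X_3=TD_0P_2,\quad
X_4=TD_0P_6,\quad X_5=TD_0P_7.
$$
Now arrange the row indices in a path:
$$
1\edge{X_1}3\edge{A_\C}4\edge{X_2}2\edge{X_3}5\edge{X_4}6\edge{A_\C}7\edge{A_\C}8\;.
$$
For any neighbours $i,j$, in either order, the label of the edge (or its adjoint) provides an element
$$
e_{ij}\otimes(\alpha p+\beta p^\perp)\in\Clo\;,\qquad\alpha\neq0,
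$$
with $\beta=0$ on the middle edge $\{2,5\}$ and $\beta\neq0$ on the other six.

Given any two indices $i,j$, walk from $i$ to $j$, crossing the middle edge at least once. The product of the elements along the walk is a non-zero multiple of $e_{ij}\otimes p$. Hence $M_8(\C)\otimes p\subset\Clo$. Subtracting $\alpha e_{ij}\otimes p$, we then get $e_{ij}\otimes p^\perp\in\Clo$ for the other six edges. These edges connect $\{1,2,3,4\}$ and connect $\{5,6,7,8\}$, so their matrix units generate $(M^+\oplus M^-)\otimes p^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) follows from the lemma, \eqref{eq:gamma} and \eqref{eq:upper}.

For (ii) and (iii), let $C$ be an algebra with $\BB\subset C\subset\MM$ that contains some $(a,b,c,d)$ with $c\neq d$. Subtracting $(a,b,d,d)\in\BB$ gives $(0,0,c-d,0)\in C$. We can multiply this on both sides by the elements $(0,0,n,n)$ of $\BB$. Since $M^-$ is simple, $C$ contains $(0,0,n,0)$ for all $n\in M^-$, and so $C=\MM$.

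To get (ii), take $C=\Cle$ and the element $\gamma_F$, which has $c=-t$ and $d=t$. To get (iii), take $C=\Clo$ and the element $X_5$, which has $c=\Gamma e_{57}$ and $d=0$.
\end{proof}

\begin{rem}
In \cite{DD16}, the assumption that $\Upsilon_\nu\neq\pm\Upsilon_u$ or $\Upsilon_e\neq\pm\Upsilon_d$ serves to separate the first column from the other three. It is superfluous because the $\Omega$-term already does this.
\end{rem}

\section{Some remarks on necessary conditions}\label{sec:nec}

In this section $\gamma_F$ is either grading, and $D$ is any selfadjoint operator satisfying the 1st order condition $[D,A_F]\subset\MM$. The four components in \eqref{eq:M} give representations of $\Cle$ on spaces $V_1,\ldots,V_4$, whose bases are indexed by the rows $1$--$8$, $1$--$4$, $5$--$8$ and $5$--$8$ respectively.

Call \emph{multiplets} the sets $\{1\},\{2\},\{3,4\},\{5\},\{6,7,8\}$. Let $G_k$ be the graph whose vertices are the multiplets occurring in $V_k$, two of them being joined if some $[D,y]$, with $y\in A_\C$, has a non-zero entry between them in its $k$-th component. These graphs are essentially the rows of the Krajewski diagram \cite{Kra98}.

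Suppose that $D$ differs from a selfadjoint $D_0\in\MM$ by an element of $A_F'$, as in \eqref{eq:D}. Then the edges are the non-zero blocks of $D_0$ between distinct multiplets, except that $\{1\}$ and $\{5\}$ are never joined. Indeed, every $y\in A_\C$ acts by the same scalar on these two, while for any other pair some $y$ is $1$ on one multiplet and $0$ on the other.

The next proof checks irreducibility and inequivalence separately, as is done in \cite{DS19} for the Hodge property.

\begin{prop}\label{prop:graph}
The property (M) with grading holds if and only if $G_1,\ldots,G_4$ are connected.
\end{prop}

\begin{proof}
Let $E$ be the algebra generated by $A_\C$ and $\gamma_F$. In each $V_k$, the multiplets span irreducible $E$-modules. These are pairwise inequivalent: $A_\C$ distinguishes all of them except $\{1\}$ and $\{5\}$, which occur together only in $V_1$, where $\gamma_F$ has opposite signs on them. So the $E$-submodules of $V_k$ are the sums of multiplets. Such a sum is stable under $\Cle$ exactly when no edge leaves it. Hence $V_k$ is irreducible under $\Cle$ if and only if $G_k$ is connected.

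If $\Cle=\MM$, every $V_k$ is irreducible. For the converse, note that the $V_k$ are pairwise inequivalent: only $V_1$ has dimension $8$, only on $V_2$ does $M_3(\C)$ act as zero, and $\gamma_F$ has opposite signs on $\{6,7,8\}$ in $V_3$ and $V_4$. If they are irreducible, Schur's lemma shows that the commutant of $\Cle$ on $\bigoplus_kV_k$ is $\C^4$. The bicommutant theorem then gives $\Cle=\bigoplus_k\mathrm{End}(V_k)=\MM$.
\end{proof}

\begin{cor}\label{cor:sharp}
i) If $D$ is odd for the standard grading, the property (M) fails, with or without grading.

ii) Let $D=D_F$ be as in \eqref{eq:D}. If one of $\Upsilon_\nu,\Upsilon_e,\Upsilon_u,\Upsilon_d,\Omega,\Delta$ vanishes, the property (M) fails, with or without grading, for either choice of $\gamma_F$.
\end{cor}

\begin{proof}
Since $\Clo\subset\Cle\subset\MM$, it suffices to find a disconnected graph. In (i), $\gamma_F$ is the identity on $V_4$, so the odd operators $[D,y]$ vanish there and $G_4$ has no edge. In (ii), $G_1$ and $G_2$ are
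$$
\{1\}\edge{\Upsilon_\nu}\{3,4\}\edge{\Upsilon_e}\{2\}\edge{\Omega}\{5\}\edge{\Delta}\{6,7,8\}\;,
\qquad
\{1\}\edge{\Upsilon_u}\{3,4\}\edge{\Upsilon_d}\{2\}\;,
$$
where an edge is absent if its label is zero.
\end{proof}

Corollary \ref{cor:sharp} contains Proposition 17(i) and Corollary 18 of \cite{DD16}. Each necessary condition in Proposition 17(ii) there follows from the existence of an edge leaving a particular set of vertices, and so from Proposition \ref{prop:graph}. The sets are $\{1\}$ and $\{2\}$ in $G_1$ and $G_2$; $\{5\}$ in $G_1$, $G_3$ and $G_4$; and, in $G_1$, both $\{6,7,8\}$ and the set of the first three multiplets.

If $D$ is odd for the non-standard grading, edges can only join multiplets of opposite parity. Then $G_1$ is a subgraph of the square with consecutive vertices $\{2\},\{3,4\},\{6,7,8\},\{5\}$, with $\{1\}$ attached to $\{3,4\}$. It is connected exactly when the attaching edge and at least three sides are present. When the electron coupling supplies one side, this is the ``two out of three'' requirement recorded in \cite[\S2]{KL18}.

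\section{Conclusions}\label{sec:end}

For the family \eqref{eq:D} with the non-standard grading, the hypotheses of Theorem \ref{thm:main} are sharp. The property (M) with grading holds if and only if $\Upsilon_\nu\Upsilon_e\Upsilon_u\Upsilon_d\,\Omega\Delta\neq0$, and the property (M) holds if and only if, in addition, $\Gamma\neq0$.

Each new term has one role in the proof. The $\Delta$-term connects the lower four rows. The $\Omega$-term joins them to the upper four and isolates the first column. The $\Gamma$-term, like the grading, separates the last two summands of $\MM$. As in \cite{DD16}, we have treated one generation only.

\end{document}
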